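\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
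\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Ergodicity on solvable representation varieties]{Ergodicity of framed mapping class groups on representations into solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mapping class group acts on the representations of a surface group into a Lie group $G$. We find the ergodic decomposition of this action for every connected solvable $G$, provided the genus is at least $6(\dim G)^2+15$. The ergodic components are the level sets of the obstruction to lifting to one explicit central extension. Every framed mapping class group is already ergodic on each level set and preserves a Lebesgue class measure there, unique up to scale. The whole mapping class group preserves such a measure exactly when $G$ is unimodular.
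\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with one boundary component, and put $H:=H_1(\Sigma;\bZ)$. The fundamental group $F$ of $\Sigma$ is free on $a_1,b_1,\dots,a_g,b_g$, and the boundary is $\partial:=\prod_i[a_i,b_i]$. We call $(a_i,b_i)$ a \emph{handle}. Killing $\partial$ gives the closed surface group $\pi$. The mapping class group $\Mod$ is the group of automorphisms of $F$ that fix $\partial$. For a connected Lie group $G$, it acts by precomposition on $\Hom(F,G)=G^{2g}$ and on the subset $\Hom(\pi,G)$.

A basic problem in Goldman's program \cite{GoldmanSurvey} is to find the ergodic components of these actions. For compact $G$ this was done by Goldman \cite{GoldmanErgodic} and Pickrell--Xia \cite{PX1,PX2}. For solvable $G$ the available results concern particular groups, chiefly abelian groups and subgroups of $\Aff(\bC)$. The methods of the compact case do not transfer: Dehn twists usually have unbounded orbits, and there may be no invariant measure. We solve the problem for all connected solvable groups in large genus.

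\medskip
\noindent\textbf{Theorem \ref{T:main} (Paraphrase).} \emph{In large genus, the only measurable invariant of a representation into a connected solvable Lie group is the obstruction to lifting it to a central extension.}
\medskip

Here is the extension. Let $\fg$ be the Lie algebra of $G$. Choose a linear map $p:\bigwedge^2\fg\to H_2(\fg;\bR)$ that sends each cycle to its homology class. Give $\fe:=\fg\oplus H_2(\fg;\bR)$ the bracket
\[
[(x,u),(y,v)]=([x,y],\,p(x\wedge y)).
\]
Let $E$ be the simply connected group with Lie algebra $\fe$, and let $K$ be the kernel of $E\to G$. The group $[E,K]$ is a linear subspace of the central subgroup $H_2(\fg;\bR)$, and $\wh G:=E/[E,K]$ is a central extension of $G$. Define
\[
\mu:\Hom(F,G)\to[\wh G,\wh G],\qquad \mu(\rho):=\wh\rho(\partial),
\]
where $\wh\rho$ is any lift of $\rho$ to $\wh G$. This map is independent of the lift and is $\Mod$-invariant. Put $X(z):=\mu^{-1}(z)$.

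A \emph{framing} $\xi$ is a homotopy class of trivializations of the oriented tangent bundle of $\Sigma$. Its stabilizer $\Mod[\xi]$ is a \emph{framed mapping class group}.

\begin{thm}\label{T:main}
Let $G$ be a connected solvable Lie group of dimension $d$, let $g\geq 6d^2+15$, and let $z\in[\wh G,\wh G]$. Away from a closed subset of smaller Hausdorff dimension, $X(z)$ is a nonempty manifold. Every framed mapping class group, and hence $\Mod$, acts ergodically on its Lebesgue measure class.
\end{thm}

Let $M(G)$ be the intersection of $[\wh G,\wh G]$ with the kernel of $\wh G\to G$. A representation factors through $\pi$ exactly when $\mu(\rho)\in M(G)$, so we obtain the following.

\begin{cor}\label{C:closed}
For $G$ and $g$ as above, the ergodic components of the mapping class group on $\Hom(\pi,G)$ are the sets $X(z)$ with $z\in M(G)$. The action is ergodic if and only if $M(G)$ is trivial. For simply connected $G$, this means that $H^2(\fg;\bR)=0$.
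\end{cor}

For example, $M(G)$ is trivial for tori, for $\Aff(\bC)$, and for the dilation group $\bR_{>0}\ltimes\bC$. It is $\bR$ for $\bR^2$, for $\mathrm{Sol}$, and for the group of orientation-preserving isometries of the plane. It is $\bR^2$ for the Heisenberg group. Some dependence of $g$ on $d$ is necessary: if $G=\bR^d$ with $d\geq2g$, then $\Sp(2g,\bZ)$ acts properly on a conull open set. We make no claim that our bound is sharp.

The role of framings is explained by the next result.

\begin{thm}\label{T:measure}
In the setting of Theorem \ref{T:main}, $\Mod[\xi]$ preserves a $\sigma$-finite Lebesgue class measure on $X(z)$, which is unique up to scale. If $G$ is unimodular, this measure is $\Mod$-invariant. Otherwise its stabilizer is exactly $\Mod[\xi]$, and $\Mod$ preserves no $\sigma$-finite Lebesgue class measure on $X(z)$.
\end{thm}

Our starting point is an idea of Apisa--Salter \cite{AS}. They showed that the Jacobian of a mapping class acting on affine representations is a monomial in the linear holonomy. Its exponent is a crossed homomorphism, which they identified with the change of winding number. Section \ref{S:framed} carries this over to arbitrary connected $G$ and singles out a family of multitwists that preserve all of the resulting measures.

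To prove ergodicity we follow \cite{Gh1,AS} in fibering $\Hom(F,G)$ over the representations into $G/[G,G]$. On each fiber our multitwists are time-one maps of polynomial flows, which generate a finite-dimensional Lie group. Two things could then go wrong. An invariant hypersurface could disconnect a level set of $\mu$, or the multitwists could fail to be ergodic on an orbit of the Lie group. Either failure produces a multiplier from a countable list; in the first case it is again a monomial. Analytic continuation to fixed points of the multitwists shows that these multipliers are trivial.

\subsection{Twist fields and twisted cohomology}
The argument requires knowing which tangent directions the flows span. By duality this is a question about cocycles with coefficients in $\fg^*$, and it is where $H^2(\fg;\bR)$ enters. We answer it in the Appendix.

\medskip
\noindent\textbf{Theorem \ref{T:span} (Paraphrase).} \emph{At a suitable representation, the flows span all tangent directions that preserve $\mu$ and the abelianized representation.}

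\subsection{Context}
The closest earlier work is that of Ghazouani and of Apisa--Salter. Ghazouani proved ergodicity on $\Aff(\bC)$-characters and showed that there is no invariant Lebesgue class measure \cite{Gh1}. He later studied orbit closures in the same space \cite{Gh2}, as Kapovich \cite{Kap} had done for $G=\bC$. Apisa--Salter \cite{AS} constructed framed-invariant measures for $\Aff^+(\bR)$ and the dilation group, and proved ergodicity for the former. These results also cover small genera that ours does not. We know of no earlier result for general solvable, or even general nilpotent, groups.

Corollary \ref{C:closed} is a continuous analogue of the stable classification of surjections onto a finite group by $H_2$, due to Livingston \cite{Liv} and Dunfield--Thurston \cite{DT}, whose handle slides we use. Twist flows and their homological description are due to Goldman \cite{GoldmanFlows}. The passage from Dehn twists to flows to local transitivity follows Goldman--Xia \cite{GX}, and our final step is a version of the sewing argument of \cite{PX1,PX2}.

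\setcounter{tocdepth}{1}
\tableofcontents

\section{Framed surfaces and Haar measure}\label{S:framed}

In this section $g\geq3$.

\subsection{Winding numbers}
We recall some standard facts; see \cite[Section 2]{CS}. Framings form an affine space over $H^1(\Sigma;\bZ)\cong H$. A framing assigns a winding number $W(c)$ to each oriented simple closed curve. The integers $W(a_i),W(b_i)$ determine the framing and may be prescribed freely. Dehn twists satisfy
\[
W(T_c x)=W(x)+\langle x,c\rangle W(c).
\]
If homologous curves $c,c'$ cobound a two-holed torus lying to the left of $c$, then $W(c')=W(c)+2$. Consequently the crossed homomorphism
\[
w_\xi:\Mod\to H,\qquad w_\xi(f):=f\cdot\xi-\xi,
\]
which vanishes exactly on $\Mod[\xi]$, satisfies
\begin{equation}\label{E:BP}
w_\xi(T_cT_{c'}^{-1})=\pm2[c].
\end{equation}

A \emph{bounding triple} $\bc=(c_0,c_1,c_2)$ consists of disjoint homologous nonseparating curves such that $c_0\cup c_1$ and $c_1\cup c_2$ bound two-holed tori with disjoint interiors. Its \emph{multitwist} is $\tau_\bc:=T_{c_0}T_{c_1}^{-2}T_{c_2}$. By the classification of surfaces, $\Mod$ is transitive on unoriented bounding triples.

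\begin{lem}\label{L:framed}
Let $\xi$ be a framing.
\begin{enumerate}
\item Each $\tau_\bc$ acts trivially on $H$ and lies in $\Mod[\xi]$.
\item The image of $\Mod[\xi]$ in $\Sp(2g,\bZ)$ has finite index.
\item Some $\Mod$-translate of $\xi$ has $W(a_i)=W(b_i)=0$ for all $i\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $1-2+1=0$ and $W(c_0)-2W(c_1)+W(c_2)=0$. By \eqref{E:BP}, the Torelli group is transitive on the framings in a given class modulo $2$. These classes correspond equivariantly to quadratic refinements of the intersection form modulo $2$ \cite{Johnson}. So $\Mod[\xi]$ surjects onto the stabilizer of a quadratic form, which gives (2). Quadratic forms are classified by the Arf invariant, and both values can be realized by adjusting the first handle. This gives (3).
\end{proof}

\subsection{The Jacobian}
Let $G$ be any connected Lie group. Let $\Delta(x)$ be the factor by which right multiplication by $x$ scales left Haar measure. For $\rho\in\Hom(F,G)$, the character $\Delta\rho$ factors through $H$. The following is the argument of \cite[Section 3]{AS}, with Nielsen moves in place of the Nullstellensatz.

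\begin{prop}\label{P:jacobian}
For each framing $\xi$ there are a smooth positive density $m_\xi$ on $G^{2g}$ and a sign $\epsilon$ such that, for all $f\in\Mod$, the map $\rho\mapsto\rho\circ f$ has Jacobian $\Delta\rho(w_\xi(f))^{\epsilon}$ with respect to $m_\xi$.
\end{prop}
\begin{proof}
Let $m$ be the product of left Haar measures. Permuting generators preserves $m$, and so does multiplying one generator on the left by another. Inverting a generator $x$ has Jacobian $\Delta\rho(x)^{-1}$. These moves generate $\Aut(F)$. If $\Delta=1$, take $m_\xi=m$. Otherwise the chain rule shows that the Jacobian of $f$ is the monomial $\Delta\rho(j(f))$ for a unique $j(f)\in H$, and that $j(ff')=j(f)+f_*j(f')$.

Put $c:=[a_1,b_1]a_2$. A Dehn twist about $c$ conjugates $a_1,b_1,a_2$ by $c$ and sends $b_2$ to $b_2c^{-1}$. Replacing the generator $a_2$ by $c$ does not change $m$, and the twist fixes $c$, so its Jacobian is $\Delta\rho(c)^{-3}$. The twist about $a_2$ in the same direction is $b_2\mapsto b_2a_2^{-1}$, with Jacobian $\Delta\rho(c)^{-1}$. By \eqref{E:BP}, $j$ and $w_\xi$ agree up to sign on the Torelli element $T_cT_{a_2}^{-1}$, and they are nonzero there.

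Morita \cite{Morita} proved that $H^1(\Mod;H)\cong\bZ$. Since coboundaries vanish on the Torelli group, it follows that $j(f)=\epsilon w_\xi(f)+v-f_*v$ for some $v\in H$. Take $m_\xi:=\Delta\rho(v)\,m$.
\end{proof}

\section{The bundle over the abelianization}\label{S:bundle}

In Sections \ref{S:bundle} and \ref{S:flows} and in the Appendix, $G$ is simply connected and solvable, so $\wh G=E$. Put
\[
\fn:=[\fg,\fg],\quad \wh\fn:=[\fe,\fe],\quad A:=\fg/\fn=\fe/\wh\fn,\quad r:=\dim A,\quad e:=\dim\fe\leq d^2.
\]
The commutator subgroups $N\leq G$ and $\wh N\leq E$ are simply connected and nilpotent. The bracket of $\fe$ identifies $\wh\fn$ with $\bigwedge^2\fg$ modulo boundaries. Writing $Z^2(\fg)$ for the space of real $2$-cocycles, we get
\begin{equation}\label{E:dims}
\dim\wh\fn=\dim Z^2(\fg),\qquad \wh\fn/[\fe,\wh\fn]=\textstyle\bigwedge^2A.
\end{equation}

A representation $\rho$ has an abelianization $\alpha=\alpha(\rho)\in\Hom(H,A)$. Let $X_\alpha$ be the set of representations with abelianization $\alpha$. Write $\bar z\in\bigwedge^2A$ for the image of $z\in\wh N$. Then
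\[
\overline{\mu(\rho)}=\omega(\alpha):=\sum_i\alpha(a_i)\wedge\alpha(b_i).
\]

\subsection{Logarithms}
Let $\Phi$ be the countable additive group of linear maps $A\to\bC$ generated by the weights of the adjoint representation. Call $a\in A$ \emph{nonresonant} if $\nu(a)\notin2\pi i\bZ\setminus\{0\}$ for all $\nu\in\Phi$. An element of $\fg$ or $G$ is nonresonant if its image in $A$ is. We call $\alpha$ or $\rho$ nonresonant if all of its values are.

Choose linear coordinates on $\fn$ adapted to its lower central series $\fn=\fn_1\supset\fn_2\supset\cdots$, and give the coordinates of $\fn_k/\fn_{k+1}$ weight $k$. A map between powers of $\fn$ is \emph{filtered} if each coordinate of weight $k$ is a polynomial of weighted degree at most $k$. Constants and automorphisms of $\fn$ are filtered. Filtered maps are closed under sums, brackets and composition, and hence under Campbell--Hausdorff products.

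\begin{lem}\label{L:log}
For $X\in\fg$ define $P_{X,t}:\fn\to\fn$ by
\[
\exp(t(X+Y))=\exp(P_{X,t}(Y))\exp(tX).
\]
\begin{enumerate}
\item $P_{X,t}$ is filtered. Its coefficients are analytic in $(X,t)$, and for fixed $X$ they are linear combinations of functions $t^je^{t\nu(X)}$ with $\nu\in\Phi$.
\item There is an analytic function $\delta$ on $A$, nonzero at nonresonant points, with the following properties. If $\delta(X)\neq0$, then $P_{X,1}$ has a filtered inverse and maps each $\ad X$-invariant subalgebra of $\fn$ onto itself. Each $x\in G$ with $\delta(x)\neq0$ has a unique logarithm, and $\delta(x)\log x$ extends analytically to $G$.
\item If $X$ is nonresonant, then $\ad X$ is a polynomial in $e^{\ad X}-1$ with no constant term.
\end{enumerate}
\end{lem}
\begin{proof}
The path $n(t)=\exp P_{X,t}(Y)$ solves $n^{-1}\dot n=e^{t\ad X}Y$. Integrating one weight at a time proves (1). It also shows that the weight $k$ part of $P_{X,1}(Y)$ is $D_kY_k$ plus a polynomial in coordinates of lower weight, where $D_k$ is the action of $\int_0^1e^{t\ad X}dt$ on $\fn_k/\fn_{k+1}$. The eigenvalues of $D_k$ have the form $\int_0^1e^{t\nu(X)}dt$. When the $D_k$ are invertible, we can solve for $Y$ one weight at a time, in $\fn$ or in an invariant subalgebra. Thus (2) holds with $\delta$ a high power of $\prod_k\det D_k$. In (3), the exponential is injective on the spectrum of $\ad X$, which contains $0$. Apply Hermite interpolation to its local inverses.
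\end{proof}

The lemma also applies to $E$, to its quotients by connected normal subgroups, and to $G\ltimes\fg^*$. The weights of all these groups lie in $\Phi$.

\para{Coordinates on fibers}
Fix a linear section $s:A\to\fg$. We identify $X_\alpha$ with $\fn^{2g}$ by writing $\rho(x)=\exp(y_x)\exp(s\alpha(x))$ for each generator $x$. For every $\gamma\in F$ we then have $\rho(\gamma)=\exp(y_\gamma)\exp(s\alpha(\gamma))$ with $y_\gamma$ filtered. Hence $\log\rho(\gamma)-s\alpha(\gamma)$ is filtered whenever $\delta(\alpha(\gamma))\neq0$. The same calculation in $E$ shows that $\mu$ is polynomial on $X_\alpha$.

\para{Full representations}
For nonresonant $\rho$, let $\fu(\rho)$ be the span of $\{\log\rho(\gamma):\gamma\in F\}$. It is invariant under $\Ad\rho(F)$, so it is a subalgebra by Lemma \ref{L:log}(3). Call $\rho$ \emph{full} if $\fu(\rho)$ is the whole Lie algebra of the target. This is a Zariski open condition on $X_\alpha$. We also use this term for representations into quotients of $E$. If $\rho$ is full, and $\fm$ is a quotient of two ideals of $\fe$ on which the target acts, then Lemma \ref{L:log}(3) gives
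\begin{equation}\label{E:full}
\sum_{\gamma\in F}(\Ad\rho(\gamma)-1)\fm=[\fe,\fm].
\end{equation}

\subsection{The base and the regular locus}
Call $\alpha$ \emph{spanning} if $\alpha(H)$ spans $A$. Let $\cB(\bar z)$ be the set of spanning $\alpha$ with $\omega(\alpha)=\bar z$.

\begin{lem}\label{L:base}
Suppose $g>r$. Then $\omega$ is a surjective submersion on the spanning maps. Every finite index subgroup of $\Sp(2g,\bZ)$ acts ergodically on every $\cB(\bar z)$. For $0\neq h\in H$, the map $\alpha\mapsto\alpha(h)$ is a surjective submersion $\cB(\bar z)\to A$. In particular, almost every point of $\cB(\bar z)$ is nonresonant.
\end{lem}
\begin{proof}
A spanning $\alpha$ is a tuple of $r$ independent vectors in $H^1(\Sigma;\bR)$, and $\omega(\alpha)$ is its matrix of symplectic products. The first claim is then linear algebra. By Witt's theorem, $\cB(\bar z)$ is one orbit of $\Sp(2g,\bR)$. The stabilizer contains a copy of $\mathrm{SL}(2,\bR)$ because $g>r$. Moore's theorem \cite{Moore} says that a lattice in $\Sp(2g,\bR)$ acts ergodically on the quotient by any closed noncompact subgroup. The claim about $\alpha(h)$ holds because $\Sp(2g,\bR)$ is transitive on nonzero vectors and $\alpha:H\otimes\bR\to A$ is onto with nonzero kernel.
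\end{proof}

Tangent vectors to $\Hom(F,G)$ are cocycles, and the derivative of $\rho\mapsto\rho(\partial)$ is evaluation on $\partial$. For a finite-dimensional $F$-module $V$ one has
\begin{equation}\label{E:boundary}
\{u(\partial):u\in Z^1(F;V)\}=\sum_{\gamma\in F}(\gamma-1)V,
\end{equation}
as in \cite{GoldmanSymplectic}. Indeed, the left side lies in the right side, and its cokernel is $H^2(\Sigma,\partial\Sigma;V)\cong H_0(\Sigma;V)$.

Call $\rho$ \emph{regular} if $\alpha(\rho)$ is spanning and \eqref{E:full} holds for $\fm=\wh\fn$. This is an open, $\Mod$-invariant condition, satisfied by full representations. Let $\cZ$ be the manifold of pairs $(\alpha,z)$ with $z\in\wh N$ and $\alpha\in\cB(\bar z)$.

\begin{lem}\label{L:regular}
Suppose $g>r$. The map $(\alpha,\mu)$ is a submersion from the regular locus to $\cZ$, and so $\mu$ is a submersion to $\wh N$ there. The irregular locus has Hausdorff codimension at least $2g-e$ in $G^{2g}$.
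\end{lem}
\begin{proof}
By \eqref{E:boundary}, the derivative of $\mu$ along $X_\alpha$ has image $[\fe,\wh\fn]$ at a regular point. With \eqref{E:dims} and Lemma \ref{L:base}, this proves the first sentence.

An irregular $\rho$ comes with a covector $\eta$. Either $\eta$ is a nonzero element of $A^*$ killing $\alpha(H)$, or it is an element of $\wh\fn^*$ fixed by $\rho(F)$ but not by $G$. In both cases, each of the $2g$ generators $x$ imposes an equation on $(\eta,\rho(x))$ whose derivative in $\rho(x)$ is nonzero. So the pairs $(\eta,\rho)$ lie locally in a submanifold of codimension $2g$. Now forget $\eta$.
\end{proof}

\subsection{Connectedness of the fibers}

\begin{prop}\label{P:connected}
Suppose $g\geq2e+1$ and $(\alpha,z)\in\cZ$ with $\alpha$ nonresonant. The set $Y(\alpha,z)$ of full representations in $X_\alpha\cap X(z)$ is a nonempty connected manifold.
\end{prop}
\begin{proof}
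It is a manifold by Lemma \ref{L:regular}. Choose connected normal subgroups
\[
\wh N=M_0\supset M_1\supset\dots\supset M_l=H_2(\fg;\bR)
\]
of $E$ whose successive quotients are irreducible modules. By Lie's theorem, each quotient has dimension $1$ or $2$, and $E$ acts on it by real or complex scalars. For $\rho:F\to E/M_i$, the value $\mu(\rho)$ is well defined modulo $[E,M_i]$. Let $Y_i$ be the set of full $\rho:F\to E/M_i$ with abelianization $\alpha$ and $\mu(\rho)\equiv z$ modulo $[E,M_i]$. Then $Y_0$ is a point and $Y_l=Y(\alpha,z)$. It suffices to show that $Y_{i+1}\to Y_i$ is open, with nonempty connected fibers.

Fix $\rho\in Y_i$ and put $D:=M_i/M_{i+1}$. The lifts $\rho'$ of $\rho$ to $E/M_{i+1}$ are parametrized by $D^{2g}$. If $\rho'$ is not full, then $\fu(\rho')$ is a complement to $D$, by irreducibility. This complement determines $\rho'$. Hence the lifts that are not full form a closed set of Hausdorff dimension at most $2e$.

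Now work in $E/[E,M_{i+1}]$, and let $\fm$ be the Lie algebra of the image of $M_i$. Since $M_{i+1}$ has become central, $[\fm,\fm]$ is central and has dimension at most one. Fix a lift $\rho_0$, and obtain the others by multiplying the images of the generators on the left by elements of $\exp\fm$. Then
\[
\Psi(\rho'):=\log\big(\mu(\rho')\mu(\rho_0)^{-1}\big)=\sum_{j=1}^{4g}v_j+\frac12\sum_{j<k}[v_j,v_k]\in[\fe,\fm],
\]
where the $v_j\in\fm$, one for each letter of $\partial$, depend linearly on the parameters. The fiber over $\rho$ is the set of full lifts in one level set of $\Psi$. By \eqref{E:full} and \eqref{E:boundary}, $\Psi$ is a submersion to $[\fe,\fm]$ at each full lift. This gives openness. If $[\fm,\fm]=0$, then $\Psi$ is linear and onto, so its level sets are nonempty affine spaces.

If $[\fm,\fm]\neq0$, then $E$ preserves an area form on $D$. So $D=\bC$, with $E$ acting by unit scalars. Suppose a handle acts by the scalars $a,b$ and has parameters $u,v\in\bC$. Its four vectors $v_j$ project to $u,\ av,\ -bu,\ -v$. Their sum is $\ell=(1-b)u-(1-a)v$, and their mutual brackets add up to
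\[
Q(u,v)=-\operatorname{Im}(b)|u|^2+\operatorname{Im}(a)|v|^2+\operatorname{Im}\big((a-1+a\bar b+\bar b)\bar uv\big).
\]
This Hermitian form has determinant $-1$. It has an isotropic complex line inside $\ker\ell$: take the span of $(1-a,1-b)$, or of $(1,0)$ if $a=b=1$. Up to a scalar, the quadratic part of $\Psi$ is
\[
\sum_jQ_j+\sum_{j<k}\operatorname{Im}(\bar\ell_j\ell_k),
\]
where the indices now run over handles. The sum of the $g$ lines is isotropic, has half the dimension, and meets the kernel of this form trivially. So the form has real signature $(2g,2g)$.

Modulo $[\fm,\fm]$ the map $\Psi$ is linear and onto. A level set of $\Psi$ is therefore a quadric in an affine subspace of codimension at most $e$. Both indices of its quadratic part are at least $2g-e\geq2$. The smooth locus of such a quadric is nonempty and connected, as one sees from its normal form.

In both cases the fiber over $\rho$ is obtained from a connected manifold of dimension at least $2g-e\geq2e+2$ by removing a closed set of dimension at most $2e$. It is therefore nonempty and connected.
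\end{proof}

\section{Twist flows and ergodicity on fibers}\label{S:flows}

In this section $g\geq2e+5$.

\subsection{The flows}
Let $\bc$ be a bounding triple, write $\alpha(\bc):=\alpha(c_0)$, and suppose $\delta(\alpha(\bc))\neq0$. Cut the flat bundle of $\rho$ along $c_0,c_1,c_2$ and reglue by the real powers $t,-2t,t$ of the holonomies. As in \cite{GoldmanFlows}, this defines a flow
\begin{equation}\label{E:flow}
\rho_t(\gamma)=\Big(\prod_x\exp\big(t\,m_x\log\rho(c_x)\big)\Big)\rho(\gamma).
\end{equation}
Here $x$ runs in order over the crossings of $\gamma$ with $\bc$. The loop $c_x$ follows $\gamma$ to $x$, goes around the curve being crossed, and returns. The integer $m_x$ is the sign of the crossing times the coefficient $1$, $-2$ or $1$ of that curve.

The time-one map is the action of $\tau_\bc^{\pm1}$. The flow preserves $\alpha$ because $\sum m_x=0$. It preserves $\mu$ because it lifts to $E$ and $\partial$ misses $\bc$. Let $V_\bc$ be its vector field. By Lemma \ref{L:log}(2), $\delta(\alpha(\bc))V_\bc$ extends analytically to all of $G^{2g}$.

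Let $\cP$ be the finite-dimensional space of polynomials on $\fn^{2g}$ whose weighted degree is at most the nilpotency class of $\fn$. Evaluation embeds $X_\alpha=\fn^{2g}$ in $\cP^*$.

\begin{lem}\label{L:flow}
On $X_\alpha$, the flow is the restriction of a linear flow $\exp(tL_\bc(\alpha))$ on $\cP^*$, with $L_\bc(\alpha)$ continuous in $\alpha$. The coordinates of $\rho_t$ are linear combinations of functions $t^je^{t\nu(\alpha(\bc))}$ with $\nu\in\Phi$. The operators $L_\bc(0)$ are simultaneously strictly triangular.
\end{lem}
\begin{proof}
Put $X:=s\alpha(\bc)$. Each $\log\rho(c_x)$ equals $X+Y_x$ with $Y_x$ filtered. Apply Lemma \ref{L:log}(1) to each factor of \eqref{E:flow} and move the terms $\exp(tm_xX)$ to the right, where they cancel. This shows that the flow is filtered, and so preserves $\cP$. It also gives the stated dependence on $t$ and $\alpha$.

Suppose $\alpha=0$. Up to polynomials in coordinates of lower weight, the weight $k$ part of $\log\rho(c_x)$ depends only on the homology class of $c_x$. Since $\sum m_x=0$, the flow changes each coordinate by a polynomial in coordinates of lower weight. Order the monomials lexicographically, starting with the coordinates of highest weight, to get the last claim.
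\end{proof}

\subsection{Eliminating multipliers}
At a regular point $\rho$, let $T_\rho$ be the kernel of the derivative of $(\alpha,\mu)$. Its dimension is
\begin{equation}\label{E:n}
n:=2g(d-r)-\dim[\fe,\wh\fn].
\end{equation}

\begin{lem}\label{L:multipliers}
There are finitely many bounding triples $\bc_j$, with fields $V_j$, such that almost every $\rho\in G^{2g}$ has the following properties.
\begin{enumerate}
\item The vectors $V_j(\rho)$ span $T_\rho$.
\item Suppose $\theta\in T_\rho^*$ satisfies $\theta(V_j(\rho))=k_j+\nu_j(\alpha(\bc_j))$ for all $j$, with $k_j\in\bZ$ and $\nu_j\in\Phi$. Then $\theta=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a full $\rho_0$ that is trivial on the last five handles. Choosing it generically, we may assume that $\nu(\alpha(\rho_0)(a_1))\notin\bZ$ for all nonzero $\nu\in\Phi$. By Theorem \ref{T:span}, there are triples $\bc_1,\dots,\bc_n$ whose fields are independent at $\rho_0$. By analyticity, these fields form a basis of $T_\rho$ for almost every $\rho$.

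Theorem \ref{T:span} also gives a triple homologous to $a_1$ whose field vanishes at $\rho_0$. For each $i\leq n$, move this triple to $\bc_i$ by a mapping class, and let $\rho_i$ be the corresponding translate of $\rho_0$. Then $V_i(\rho_i)=0$. For each $i\leq n$, add to the list $n$ triples whose fields span $T_{\rho_i}$.

There are countably many choices of the data $(k_j,\nu_j)_j$, so fix one. Suppose that a nonzero $\theta$ exists on a set of positive measure. Almost everywhere on that set, the vectors
\[
\big(V_j(\rho),\ k_j+\nu_j(\alpha(\bc_j))\big)
\]
have complex rank at most $n$. After we multiply the $j$th vector by $\delta(\alpha(\bc_j))$, the minors are analytic on the connected manifold $G^{2g}$. So the rank is at most $n$ at every nonresonant point.

At $\rho_i$ the first components already have rank $n$, and $V_i(\rho_i)=0$. Hence $k_i+\nu_i(\alpha(\bc_i))$ vanishes at $\rho_i$. By the choice of $\rho_0$, this forces $\nu_i=0$ and $k_i=0$ for all $i\leq n$. Thus $\theta$ almost always vanishes on a basis, a contradiction.
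\end{proof}

\subsection{Groups with small generators}
The next lemma combines the commutator argument of Zassenhaus and Kazhdan--Margulis \cite[Chapter VIII]{Rag} with a theorem of Green \cite{AGH}. Green's theorem concerns a lattice $\Lambda$ in a simply connected nilpotent group $R$. It says that a one-parameter subgroup is ergodic on $\Lambda\backslash R$ if it is ergodic on the torus $R/\Lambda[R,R]$.

\begin{lem}\label{L:small}
Let $L_j$ be finitely many real matrices of operator norm less than $1/100$. Let $\fl$ be the Lie algebra they generate, $\mathbf L$ the corresponding connected Lie group, and $S\leq\mathbf L$ a closed subgroup. Suppose that no nonzero Lie algebra homomorphism $\fl\to\bR$ vanishes on the Lie algebra of $S$ and is integral on all $L_j$. Then the group $\Gamma$ generated by the $\exp L_j$ acts ergodically on $\mathbf L/S$.
\end{lem}
\begin{proof}
We may replace $\mathbf L$ by its universal cover and $S$ by the identity component of its preimage. Let $C$ be the identity component of $\overline\Gamma$, with Lie algebra $\mathfrak c$. The space $\mathfrak c$ is invariant under each $e^{\ad L_j}$, and hence under $\ad L_j$ by the logarithm series. So $\mathfrak c$ is an ideal.

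We claim that $\fl/\mathfrak c$ is nilpotent. Write $*$ for the Campbell--Hausdorff product and set
\[
I_1:=\{L_j\},\qquad I_{m+1}:=\{(e^{\ad L}Y)*(-Y):L\in I_1,\ Y\in I_m\}.
\]
Then $\exp I_m\subset\Gamma$, and norms at least halve at each step. Since $\overline\Gamma$ is a closed subgroup, $I_m\subset\mathfrak c$ for all large $m$. Let $\fl_m$ be the span of $\mathfrak c$ and of all $I_k$ with $k\geq m$.

Suppose that $\fl_{m+1}$ is an ideal, and let $Y\in I_m$. Then $e^{\ad L_j}Y=Y'*Y$ with $Y'\in I_{m+1}$, so $(e^{\ad L_j}-1)Y\in\fl_{m+1}$. Hence $[L_j,Y]\in\fl_{m+1}$. Thus $[\fl,\fl_m]\subset\fl_{m+1}$, and $\fl_m$ is an ideal. Downward induction ends with $\fl_1=\fl$, which proves the claim.

The group $R:=\mathbf L/C$ is therefore simply connected and nilpotent. The image $\Lambda$ of $\Gamma$ is discrete and lies in no proper connected subgroup, so it is a lattice \cite[Theorem 2.1]{Rag}. A bounded $\Gamma$-invariant function on $\mathbf L/S$ is $\overline\Gamma$-invariant. It thus defines an $S$-invariant function on $\Lambda\backslash R$. By hypothesis, no nontrivial character of $R/\Lambda[R,R]$ is trivial on $S$. There are countably many characters, so the same holds for some one-parameter subgroup of $S$. By Green's theorem the function is constant.
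\end{proof}

\subsection{Fibers with small abelianization}

\begin{prop}\label{P:fiber}
There is an open neighborhood $U$ of $0$ in $\Hom(H,A)$ with the following property. For almost every $(\alpha,z)\in\cZ$ with $\alpha\in U$, the group generated by the multitwists acts ergodically on the regular part of $X_\alpha\cap X(z)$.
\end{prop}
\begin{proof}
Take the triples $\bc_j$ of Lemma \ref{L:multipliers}. By Lemma \ref{L:flow}, rescaling a basis gives a norm on $\cP^*$ in which every $L_{\bc_j}(0)$ has norm less than $1/100$. Choose $U$ so that this persists for $\alpha\in U$.

Fix a spanning nonresonant $\alpha\in U$ such that almost every $\rho\in X_\alpha$ satisfies Lemma \ref{L:multipliers}. Let $\mathbf L$ be the connected group generated by the flows of the $V_j$ on $X_\alpha$. Let $B\subset X_\alpha$ be the set of points whose $\mathbf L$-orbit has dimension less than $n$. It is a proper $\mathbf L$-invariant real algebraic subset.

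We claim that, for almost every $z$, the set $B$ meets $Y(\alpha,z)$ in codimension at least two. For irreducible components of codimension at least two, this is a dimension count. A component of codimension one has a principal ideal $(p)$, which the connected group $\mathbf L$ preserves. So the flow of $V_j$ multiplies $p$ by $e^{\kappa_jt}$ for a constant $\kappa_j$. By Lemma \ref{L:flow}, this multiplier is a monomial: $\kappa_j=\nu_j(\alpha(\bc_j))$ with $\nu_j\in\Phi$.

Apply Lemma \ref{L:multipliers}(2) to $\theta=dp/p$. It shows that $dp$ vanishes on $T_\rho$ for almost every $\rho\in X_\alpha$. By the Jacobian criterion, $p$ is algebraic over the coordinates of the dominant polynomial map $\mu$ from $X_\alpha$ to a coset of $[E,\wh N]$. A relation $\sum_ih_i(\mu)p^i=0$ of least degree has $h_0\neq0$. Hence $\{p=0\}$ meets $X(z)$ only when $h_0(z)=0$. This proves the claim.

By Proposition \ref{P:connected}, $Y(\alpha,z)\setminus B$ is connected for almost every $z$. Orbits meet it in open sets, so it is an open subset of a single orbit $\mathbf L/S$. For almost every $z$ it is also conull in the regular part of $X_\alpha\cap X(z)$, and it contains a point $\rho$ satisfying Lemma \ref{L:multipliers}. Take $S$ to be the stabilizer of this point. A homomorphism as in Lemma \ref{L:small} descends to a functional on $T_\rho$ that is integral on the $V_j(\rho)$, and so it vanishes. By Lemma \ref{L:small}, the $\tau_{\bc_j}$ act ergodically on the orbit.

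Ergodicity is a Borel condition in a Borel family of nonsingular actions of a countable group, so Fubini's theorem completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:measure}}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $k:=2e+5$, so that $g\geq3k$. In Steps 1 and 2 the group $G$ is simply connected. Subscripts record the genus.

In any genus at least $k$, the map $\mu$ is a \emph{surjective} submersion from the regular locus to $\wh N$. This follows from Lemmas \ref{L:base} and \ref{L:regular} and Proposition \ref{P:connected}. The regular part of $X(z)$ has codimension at most $e$ in $G^{2g}$. By contrast, the representations that are irregular on a given block of at least $k$ handles have codimension at least $2k-e>e$. We may therefore discard them from every level set.

\para{Step 1: almost every level with small $\bar z$}
Let $h:=g-k$, and take $U$ from Proposition \ref{P:fiber} in genus $h$. Since $\cB_h(0)$ is invariant under scaling, it meets $U$. Since $\omega$ is a submersion, $\cB_h(\bar z)$ meets $U$ for all $\bar z$ in an open neighborhood $O$ of $0$.

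We claim that, for almost every $z$ with $\bar z\in O$, any framed mapping class group of genus $h$ is ergodic on $X_h(z)$. Let $u$ be an invariant measurable function. Consider the set of $\alpha\in\cB_h(\bar z)$ over which $u$ is essentially constant. It is invariant, and it has positive measure by Proposition \ref{P:fiber} and Lemma \ref{L:framed}(1). By Lemmas \ref{L:framed}(2) and \ref{L:base}, it is conull. So $u$ descends to $\cB_h(\bar z)$, where it is constant by the same two lemmas.

\para{Step 2: every level}
Fix any $z\in\wh N$ and a $\Mod[\xi]$-invariant measurable function $u$ on $X_g(z)$. We may assume that $\xi$ is as in Lemma \ref{L:framed}(3). Write $\rho=(y,x,x')$, where the three blocks have $g-2k$, $k$ and $k$ handles. Then $\mu(\rho)=\mu(y)\mu(x)\mu(x')$. Define the nonempty open set
\[
\cW:=\{x'\in G^{2k}:\bar z-\overline{\mu(x')}\in O\}.
\]

The fiber of $X_g(z)$ over $x'$ is $X_h(z\mu(x')^{-1})$. The framed mapping class group of the first $h$ handles lies in $\Mod[\xi]$ and acts on this fiber. As $\mu$ is almost everywhere a submersion on $G^{2k}$, Step 1 applies for almost every $x'\in\cW$. So there is a function $\psi$ on $\cW$ with $u(y,x,x')=\psi(x')$ almost everywhere on $\{x'\in\cW\}$.

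Let $\partial_x$ be the product of the commutators in the block $x$. The exchange
\[
(y,x,x')\mapsto(y,\ \partial_x\,x'\,\partial_x^{-1},\ x)
\]
comes from an automorphism of $F$ that fixes $\partial$. This mapping class fixes the basis curves of the first block and permutes the others, all of which have winding number zero. So it lies in $\Mod[\xi]$. Hence $\psi(x)=\psi(x')$ for almost every $\rho\in X_g(z)$ with $x,x'\in\cW$.

The projection $\rho\mapsto(x,x')$ is a surjective submersion on the part of $X_g(z)$ where $y$ is regular. Therefore $\psi$ is essentially constant, and $u$ is constant on $\{x'\in\cW\}$. This set is the preimage of a nonempty open subset of $\cB_g(\bar z)$ under a submersion. By Lemmas \ref{L:framed}(2) and \ref{L:base}, its translates cover almost all of $X_g(z)$. Thus $u$ is constant.

\para{Step 3: groups that are not simply connected}
Let $\wt G$ be the universal cover of $G$, and let $\wt\mu:\wt G^{2g}\to\wh N$ be its invariant. The preimage of $X(z)$ in $\wt G^{2g}$ is $\wt\mu^{-1}(J)$ for a coset $J$ of $[E,K]$. The statement about manifolds follows as before. By Step 2, an invariant function on $X(z)$ pulls back to $\psi\circ\wt\mu$ for a function $\psi$ on $J$.

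Let $\kappa\in K$. Its image in $\wt G$ is central, so $x\mapsto[\kappa,x]$ is a homomorphism from $E$ to $H_2(\fg;\bR)$. It factors through a linear map $\lambda_\kappa$ on $A$. The deck transformation that multiplies $\rho(a_1)$ by $\kappa$ multiplies $\wt\mu(\rho)$ by $\lambda_\kappa(\alpha(b_1))$.

By Lemmas \ref{L:base} and \ref{L:regular} and Proposition \ref{P:connected}, the map $(\wt\mu,\alpha(b_1))$ is a submersion from the regular part of $\wt\mu^{-1}(J)$ onto a conull subset of $J\times A$. So $\psi$ is invariant under almost every element of $\lambda_\kappa(A)$, and hence under all of them. These subspaces generate $[E,K]$, so $\psi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:measure}]
Where $\mu$ is a submersion, divide the density $m_\xi$ by a Haar density on $[\wh G,\wh G]$. This gives a smooth positive density on a conull open subset of $X(z)$. Since $\mu$ is $\Mod$-invariant, the Jacobian of $f$ for this density is still $\Delta\rho(w_\xi(f))^\epsilon$, by Proposition \ref{P:jacobian}. So the measure is $\Mod[\xi]$-invariant, and it is $\Mod$-invariant if $G$ is unimodular. Uniqueness follows by applying Theorem \ref{T:main} to a Radon--Nikodym derivative.

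Suppose that $G$ is not unimodular. Then $\log\Delta$ is a nonzero linear form on $A$. If $w_\xi(f)\neq0$, Lemma \ref{L:base} shows that the Jacobian of $f$ is not almost everywhere $1$. So the stabilizer of the measure is $\Mod[\xi]$, which is a proper subgroup by \eqref{E:BP}. By uniqueness, no $\sigma$-finite Lebesgue class measure is $\Mod$-invariant.
\end{proof}

\appendix

\section{Twist fields and cohomology with coadjoint coefficients}

We keep the notation of Section \ref{S:bundle}, together with $V_\bc$ and $T_\rho$ from Section \ref{S:flows}.

\begin{thm}\label{T:span}
Let $\rho:F\to G$ be nonresonant, full, and trivial on the last five handles. Then the vectors $V_\bc(\rho)$ span $T_\rho$. Moreover, $V_\bc(\rho)=0$ for some bounding triple with $c_0=a_1$.
\end{thm}

\subsection{The dual problem}
The Lie algebra of $G\ltimes\fg^*$ carries the invariant symmetric form
\[
\langle(X,\zeta),(X',\zeta')\rangle:=\zeta(X')+\zeta'(X).
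\]
For nonresonant $w\in G\ltimes\fg^*$, put $q(w):=\frac12\langle\log w,\log w\rangle$. This function is invariant under conjugation and inversion.

A cocycle $\eta\in Z^1(F;\fg^*)$ is the same thing as a lift $R=(\rho,\eta):F\to G\ltimes\fg^*$. If $\log R(c)=(X,\zeta)$, then $\eta(c)=\int_0^1e^{t\ad^*X}\zeta\,dt$. Therefore
\[
q(R(c))=\eta(c)(\log\rho(c)).
\]
The right side is the value of $\eta$ on the twisted cycle $c\otimes\log\rho(c)$.

The cocycles in $Z^1(F;\fg)$ that vanish on $\partial$ form $H^1(\Sigma,\partial\Sigma;\fg)$, which is Poincar\'e dual to $H^1(\Sigma;\fg^*)$. Differentiating \eqref{E:flow} shows that $V_\bc(\rho)$ is the intersection cocycle of the cycles $c_i\otimes\log\rho(c_i)$, taken with coefficients $1,-2,1$. Up to sign, its pairing with $\eta$ is thus
\begin{equation}\label{E:pairing}
q(R(c_0))-2q(R(c_1))+q(R(c_2)).
\end{equation}
Let $\cA\subset Z^1(F;\fg^*)$ be the space of $\eta$ for which \eqref{E:pairing} vanishes on every bounding triple. It contains the coboundaries, and the span of the $V_\bc(\rho)$ has dimension $2gd-\dim\cA$.

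Two kinds of cocycles will appear. The first are the homomorphisms from $H$ to $A^*\subset\fg^*$. For the second, regard $\beta\in Z^2(\fg)$ as a map $\fg\to\fg^*$, and define $\eta_\beta$ on the generators $x$ by
\[
(\rho,\eta_\beta)(x):=\exp\big(\log\rho(x),\,\beta(\log\rho(x))\big).
\]
The cocycle $\eta_\beta$ is linear in $\beta$. It lies in $\Hom(H,A^*)$ when $\beta\in\bigwedge^2A^*$.

\subsection{An upper bound on the annihilator}

\begin{lem}\label{L:commutators}
Suppose that $\eta\in\cA$ vanishes on four of the last five handles, and put $\Lambda:=R(F)$. Then $q(w[x,y])=q(w)$ for all $w,x,y\in\Lambda$.
\end{lem}
\begin{proof}
Consider a handle on which $R$ is trivial, viewed as a tube with meridian $a_i$. Slide one foot of the tube around a loop $\gamma$ in the other handles. Modulo the normal closure of $a_i$, this mapping class multiplies $b_i$ by $\gamma$ and fixes the generators of the other handles. Doing this for three of the four handles gives $f\in\Mod$ with the following properties. The representation $R\circ f$ kills their three curves $a_i$, takes any prescribed values in $\Lambda$ on their three curves $b_i$, and is trivial on the fourth handle.

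Cap off the genus three subsurface containing these three handles. On it, $R\circ f$ extends over the handlebody with meridians $a_i$. This handlebody is homeomorphic to $P\times[0,1]$, where $P$ is a two-holed torus, and we may place the cap in $P\times\{0\}$. So $P\times\{1\}$ is a subsurface of $\Sigma$ with nonseparating boundary curves $c_0,c_1$. The restriction of $R\circ f$ to $\pi_1(P)$ can be any homomorphism to $\Lambda$. Choose it so that $c_0$ and $c_1$ map to conjugates of $w$ and $w[x,y]$.

Let $c_2$ be a band sum, outside $P$, of $c_1$ with the boundary of the fourth handle. Then $(c_0,c_1,c_2)$ is a bounding triple, and $c_1,c_2$ have conjugate images. The vanishing of \eqref{E:pairing} on $f(c_0,c_1,c_2)$ is the desired identity.
\end{proof}

\begin{lem}\label{L:standard}
If $\eta$ is as in Lemma \ref{L:commutators}, then $\eta=\eta_0+\eta_\beta$ for some $\eta_0\in\Hom(H,A^*)$ and $\beta\in Z^2(\fg)$.
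\end{lem}
\begin{proof}
The group $[\Lambda,\Lambda]$ lies in the commutator subgroup of $G\ltimes\fg^*$, which is simply connected and nilpotent. Its Zariski closure there is $\exp\fm$ for a subalgebra $\fm$. This subalgebra is invariant under $\Ad\Lambda$, and hence under the subalgebra $\fu:=\fu(R)$.

Let $w\in\Lambda$. By Lemma \ref{L:log}(2), the logarithm is a polynomial bijection from $\exp(\fm)w$ to $\log w+\fm$. By Lemma \ref{L:commutators}, $q$ is constant on $[\Lambda,\Lambda]w$, and therefore on $\exp(\fm)w$. Hence $\langle\log w,\fm\rangle=0$. For $x\in\Lambda$ we also have
\[
(\Ad x-1)\log w=\log(xwx^{-1})-\log w\in\fm.
\]
So $[\fu,\fu]\subset\fm$ by Lemma \ref{L:log}(3). We conclude that
\begin{equation}\label{E:perp}
\langle\fu,[\fu,\fu]\rangle=0.
\end{equation}

Define a linear map $\lambda:H\otimes\bR\to\fu$ by sending the class of each generator $x$ to $\log R(x)$. Since $\rho$ is full, $\fu$ surjects onto $\fg$ and $[\fu,\fu]$ surjects onto $\fn$. If $\alpha(h)=0$, it follows that $\lambda(h)\in[\fu,\fu]+(\fu\cap\fg^*)$. Then $\langle\lambda(h),\lambda(h)\rangle=0$ by \eqref{E:perp}. A quadratic form that vanishes on $\ker\alpha$ lies in the ideal generated by the coordinates of $\alpha$. So there is $\eta_0\in\Hom(H,A^*)$ with
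\[
\tfrac12\langle\lambda(h),\lambda(h)\rangle=\eta_0(h)(\alpha(h))\qquad\text{for all }h.
\]

The subspace $A^*$ is central in $\fg\ltimes\fg^*$ and orthogonal to $[\fu,\fu]$. Therefore
\[
\fu':=(\lambda-\eta_0)(H\otimes\bR)+[\fu,\fu]
\]
is an isotropic subalgebra that surjects onto $\fg$. Isotropic subspaces have dimension at most $d$, so $\fu'$ is the graph of a skew map $\beta:\fg\to\fg^*$. The identity $\langle\fu',[\fu',\fu']\rangle=0$ says exactly that $\beta$ is a $2$-cocycle. For each generator $x$, the logarithm of $(\rho,\eta-\eta_0)(x)$ is $\lambda(x)-\eta_0(x)$, which lies in $\fu'$. Hence $\eta-\eta_0=\eta_\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{T:span}}

\begin{proof}
The Dehn twists about $a_i$ and $b_i$ in each of the last five handles fix $\rho$. They permute the bounding triples, so they preserve $\cA$. They act on the pair $(\eta(a_i),\eta(b_i))$ by elementary matrices and do not change the other values of $\eta$. The projection of $\eta$ to this handle is therefore a polynomial in the two twists, and it preserves $\cA$. So $\cA$ is spanned by cocycles that vanish on at least four of the five handles.

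By Lemma \ref{L:standard} and \eqref{E:dims},
\[
\dim\cA\leq2gr+\dim Z^2(\fg)-\binom r2=2gr+\dim[\fe,\wh\fn].
\]
By \eqref{E:n}, the span of the $V_\bc(\rho)$ has dimension at least $n$. It is contained in $T_\rho$, so it equals $T_\rho$.

Finally, let $c_0=a_1$, and form $c_1,c_2$ by successive band sums with the boundaries of two of the last five handles. On such a handle every cocycle $\eta$ is a homomorphism to $\fg^*$, so $R$ kills its boundary. Thus the three elements $R(c_i)$ are conjugate, and \eqref{E:pairing} vanishes for every $\eta$. By duality, $V_\bc(\rho)=0$.
\end{proof}

\end{document}
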